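\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}

\title{The minimax regret of reinforcement learning\\ under local differential privacy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study episodic reinforcement learning with $S$ states, $A$ actions and horizon $H$, when each of $n$ episodes belongs to a different individual who releases only an $\alpha$-locally differentially private view of the trajectory. For $\alpha\le 1$ we show that the minimax regret is $\min\{Hn,\,H^2S\sqrt{An}/\alpha\}$, up to logarithmic factors. This closes the gap between the earlier lower bound $H\sqrt{SAn}/\alpha$ and upper bound $H^3S^2A\sqrt n/\alpha$. The rate is attained in polynomial time by a procedure that estimates no visit counts and acts only on the signs of noisy sums.
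\end{abstract}

\noindent\textbf{AMS subject classifications:} Primary 62C20; secondary 68P27, 90C40.

\noindent\textbf{Keywords:} reinforcement learning, local differential privacy, minimax regret, Markov decision processes.

\section{Introduction}

A basic model for learning to make a sequence of decisions is the episodic Markov decision process, with $S$ states, $A$ actions and $H$ steps, whose rewards and transitions are unknown and may depend on the step. A learner chooses a policy for each of $n$ episodes and is judged by its regret, the total reward lost in comparison with an optimal policy. When the trajectories are observed, the minimax regret is $\min\{Hn,\sqrt{H^3SAn}\}$ up to logarithmic factors; see \cite{AOM17,DMKV21,ZCLD24}.

In applications such as medical treatment or recommendation, an episode is the history of one person, who may not wish to show it to the learner. The local form of differential privacy \cite{DMNS06,DJW18} describes this situation. Number the individuals $i=0,\ldots,n-1$. On the basis of the earlier releases $Z_0,\ldots,Z_{i-1}$, and possibly of its own randomness, the learner sends individual $i$ a policy $\pi_i$ and a Markov kernel $Q_i$. The individual follows $\pi_i$, obtains a trajectory $X_i$ and returns only $Z_i\sim Q_i(\cdot\,|\,X_i)$. The procedure is $\alpha$-locally differentially private ($\alpha$-LDP) if, whatever the past,
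\begin{equation}\label{Eq:LDP}
 Q_i(B\,|\,X)\le e^{\alpha}\,Q_i(B\,|\,X')
\end{equation}
for all measurable sets $B$ and all pairs of trajectories $X,X'$. We take $\alpha\in(0,1]$ throughout.

Private regret minimisation in this model was studied with a trusted curator in \cite{VBKW20}, and under \eqref{Eq:LDP} by Garcelon, Perchet, Pike-Burke and Pirotta \cite{GPPP21}. Working with transitions that do not depend on the step, they proved a lower bound of order $H\sqrt{SAn}/\alpha$ and, up to logarithmic factors, an upper bound of order $H^3S^2A\sqrt n/\alpha$. Step-dependent transitions were treated by Chowdhury and Zhou \cite{CZ22} and by Qiao and Wang \cite{QW23}. These papers improve the part of the regret that does not involve $\alpha$, while the part that does remains $H^3S^2A\sqrt n/\alpha$. All three add noise to the counts of visits and transitions and plan in the estimated model. Privatised statistics that depend on the current value function were used for linear mixture models in \cite{LHG22}, with regret growing like $n^{3/4}$. As far as we know, the optimal dependence on each of $H$, $S$ and $A$ has remained open.

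We show below that the minimax regret is $\min\{Hn,H^2S\sqrt{An}/\alpha\}$ up to logarithmic factors, so that neither of the earlier bounds is tight. Our starting point is the private classifier of Berrett and Butucea \cite{BB19}. There each individual releases a noisy array indexed by the cells of a grid, and the decision in a cell is the sign of an estimate of $\E[\one_{\{X\in\text{cell}\}}(Y-1/2)]$. The noise level does not grow with the number of cells, and one never divides by the probability of a cell. Our cells are the pairs (step, state), our labels are truncated changes of a value function, and $1/2$ is replaced by a moving threshold. Having no denominator is what makes this work. A sign remains correct when the probability of the cell changes with the policy, and also when an individual stops reporting part of the way through an episode. The lower bound is proved cell by cell, as in \cite{BB19}.

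Several other ingredients come from earlier work. Decreasing optimistic values that are updated after a test appear in \cite{SLWLL06}, and summing variances along a trajectory is central to \cite{AOM17}. Differences of value functions are estimated in \cite{SWWYY18,ZZJ20} and truncated in \cite{JKSW24}. The dyadic decomposition of time is that of private counters \cite{DNPR10,CSS11}. Our randomiser is a Gaussian version, as in \cite{AFT22}, of the mechanism of \cite{DJW18} for the Euclidean ball. The main new step is to show that the total loss from truncation can be absorbed into the regret bound itself, which gives the exact power of $H$.

\section{Main results}

Let $H,S,A\ge2$, and write $x=(h,s,a)$ for a triple made of a step $h\in\{1,\ldots,H\}$, a state and an action. A model $P$ consists of a law for the initial state and, for each $x$, a joint law for a reward in $[0,1]$ and the next state. Let $\mathcal P(H,S,A)$ be the class of all such models. A trajectory is $X=(s_h,a_h,r_h)_{h\le H}$, and we put $x_h:=(h,s_h,a_h)$. We write $r(x)$ for the mean reward at $x$ and, for a function $V$ of the step and the state,
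\[
 P_xV:=\E\{V(h+1,s_{h+1})\,|\,x_h=x\},
\]
with the convention that $V(H+1,\cdot)=0$. For a Markov policy $\pi$, let $V^\pi(h,s)$ be the expected reward collected from step $h$ onwards when $s_h=s$. For any policy, possibly randomised and history dependent, let $v^\pi$ be its expected total reward, and set $v^*:=\sup_\pi v^\pi$. The regret of a procedure is
\[
 \mathcal E_P:=\E\sum_{i=0}^{n-1}(v^*-v^{\pi_i}).
\]

We first describe our procedure, for $n=2^m\ge H^2$. The learner will construct functions $V_0\ge V_1\ge\ldots\ge V_{n-1}=:V_n$. A dyadic interval is a set $J=\{b,\ldots,b+2^k-1\}\subseteq\{0,\ldots,n-1\}$ with $b$ a multiple of $2^k$, and we write
\[
 D_J:=V_b-V_{b+2^k}\ge0
\]
for the decrease over $J$. If $I$ is the left half of a dyadic interval, we call it a left interval and denote the right half by $I^+$. Let $\mathcal I(i)$ be the set of left intervals $I$ with $i\in I^+$. These have distinct lengths and partition $\{0,\ldots,i-1\}$, so that
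\begin{equation}\label{Eq:Telescope}
 V_i=V_0-\sum_{I\in\mathcal I(i)}D_I .
\end{equation}

Put $\delta:=H/n$ and $\mathcal T:=\{\delta,2\delta,4\delta,\ldots,H\}$. To each $x=(h,s,a)$ we attach the following \emph{questions}, each with a cap $t$ and a label $Y\in[0,t]$.
\begin{itemize}
\item Question $0$ has $t=1$ and $Y=1-r_h$. It is open for every individual.
\item For a left interval $I$ and $t\in\mathcal T$, question $(I,t)$ has $Y=\min\{D_I(h+1,s_{h+1}),t\}$. It is open for the individuals in $I^+$.
\end{itemize}
The \emph{answer} $y$ to a question is the mean of its label given $x_h=x$, with $D_I$ regarded as fixed. Questions $(I,t)$ with the same values of $|I|$ and $t$ are never open together, and we say that they share a \emph{slot}. Counting question $0$, there are $M:=1+m(m+1)$ slots.

For every $x$ and every question the learner keeps a bracket $[y^-,y^+]$, initially $[0,t]$, and two thresholds
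\[
 p_1:=y^-+\frac w3,\qquad p_2:=y^-+\frac{2w}3,\qquad\text{where } w:=\min\{y^+-y^-,\;y^-+\delta\}.
\]
Before individual $i$ acts, the learner uses the current brackets to compute
\begin{equation}\label{Eq:W}
 W_i(x):=\min\Bigl\{W_{i-1}(x),\;H-h+1-y_0^-(x)-\sum_{I\in\mathcal I(i)}\max_{t\in\mathcal T}y^-_{I,t}(x)\Bigr\},
\end{equation}
where $W_{-1}:=\infty$. It sets $V_i(h,s):=\max_aW_i(h,s,a)$ and lets $\pi_i(h,s)$ be a maximising action. Thus $V_0(h,s)=H-h+1$. There is no circularity, since a question whose label involves $V_i$ opens no earlier than time $i$ and so still has $y^-=0$.

Individual $i$ follows $\pi_i$ and forms an array $U_i\in\mathbb R^{2MHS}$, indexed by a step, a state, a slot and $j\in\{1,2\}$. The array starts at zero. For $h=1,2,\ldots$ in turn, and for each open question of the triple $(h,s_h,\pi_i(h,s_h))$, the individual writes
\[
 \frac{Y-p_j}{\sqrt{tH}},\qquad j=1,2,
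\]
in the two entries indexed by $h$, $s_h$ and the slot of the question. The writing stops after the first step $T_i$ at which the squared Euclidean norm of the array exceeds $\Lambda:=40M\lceil\log_2(Mn)\rceil$, and we put $T_i:=H$ if this does not happen. Each entry has square at most $t/H\le1$, so that
\[
 \|U_i\|\le R:=(\Lambda+2M)^{1/2}
\]
for every trajectory. Let $f$ be the standard Gaussian density on $\mathbb R^{2MHS}$, let $\gamma:=\E|N(0,1)|$ and let $\kappa:=\tanh(\alpha/2)$. The individual draws $G_i$ from the density
\begin{equation}\label{Eq:Density}
 z\mapsto f(z)\Bigl\{1+\kappa\frac{\|U_i\|}{R}\,\mathrm{sign}\langle z,U_i\rangle\Bigr\},
\end{equation}
which can be done by giving a Gaussian vector a random sign, and releases $Z_i:=RG_i/(\kappa\gamma)$.

\begin{thm}\label{Thm:Private}
This procedure is $\alpha$-LDP. Moreover, writing $\E_i$ for expectation given $Z_0,\ldots,Z_{i-1}$, we have $\E_iZ_i=\E_iU_i$ and, for every entry $k$ and $\lambda\in\mathbb R$,
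\begin{equation}\label{Eq:Subgaussian}
 \E_i\exp\{\lambda(Z_{ik}-\E_iZ_{ik})\}\le\exp(15\lambda^2R^2/\alpha^2).
\end{equation}
\end{thm}

It remains to say how the brackets change. Set $\sigma:=(R/\alpha)\{60\log(4MHSAn^3)\}^{1/2}$. After each release, and for each $x=(h,s,a)$ and each open question, consider the individuals with $\pi_i(h,s)=a$ since the bracket last changed, or since the question opened if it has not changed. Let $c$ be their number, and let $\Sigma_j$ be the sum of their released entries indexed by $h$, $s$, the slot and $j$. Then
\begin{equation}\label{Eq:Update}
 \text{if }\Sigma_1>\sigma\sqrt c,\text{ replace }y^-\text{ by }p_1;\qquad\text{otherwise, if }\Sigma_2<-\sigma\sqrt c,\text{ replace }y^+\text{ by }p_2 .
\end{equation}
This is the sign rule of \cite{BB19} with a margin. Notice that $c$ counts the individuals to whom the action was prescribed, which is public. The learner does not need to know how many of them reached $s$.

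Write
\[
 \mathcal R_{n,\alpha}(H,S,A):=\inf\sup_{P\in\mathcal P(H,S,A)}\mathcal E_P
\]
for the minimax regret, the infimum being over all $\alpha$-LDP procedures with $n$ individuals. Our main result determines this quantity up to logarithmic factors.

\begin{thm}\label{Thm:Main}
There are universal constants $c_0,C_0>0$ such that, for all $H,S,A\ge2$, $n\ge1$ and $\alpha\in(0,1]$,
\[
 c_0\min\Bigl\{Hn,\frac{H^2S\sqrt{An}}{\alpha}\Bigr\}\le\mathcal R_{n,\alpha}(H,S,A)\le\min\Bigl\{Hn,\;C_0\frac{H^2S\sqrt{An}}{\alpha}\log^6(nHSA)\Bigr\}.
\]
\end{thm}

For large $n$, local privacy therefore multiplies the regret by about $\sqrt{HS}/\alpha$. The number $HS$ of cells is squared under the root, just as $nh^d$ becomes $n\alpha^2h^{2d}$ for a grid of bandwidth $h$ in \cite{BB19}. The dependence on the number of actions is unchanged, because actions are chosen by the learner. The regret is linear until $n$ is of order $H^2S^2A/\alpha^2$, compared with $HSA$ without privacy.

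Theorem~\ref{Thm:Main} follows from the next two results. For the upper bound, note that the trivial bound $Hn$ suffices when $n<H^2$, and that otherwise $n$ may be rounded up to a power of two.

\begin{thm}\label{Thm:Upper}
There is a universal constant $C$ such that, for $n=2^m\ge H^2$ and $\alpha\in(0,1]$, the procedure above satisfies
\[
 \sup_{P\in\mathcal P(H,S,A)}\mathcal E_P\le C\,\frac{H^2S\sqrt{An}}{\alpha}\log^6(nHSA).
\]
\end{thm}

We have not tried to optimise the power of the logarithm. Unlike the mechanisms of \cite{GPPP21,CZ22,QW23}, our kernel $Q_i$ depends on the earlier releases. This requires no further rounds of communication, since it is sent with the policy, and the guarantee \eqref{Eq:LDP} is the same. The lower bound covers both kinds of mechanism.

\begin{thm}\label{Thm:Lower}
For all $H,S,A\ge2$, $n\ge1$ and $\alpha\in(0,1]$,
\[
 \mathcal R_{n,\alpha}(H,S,A)\ge\frac1{192}\min\Bigl\{Hn,\frac{H^2S\sqrt{An}}{20\alpha}\Bigr\}.
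\]
This holds even when the rewards are deterministic and known.
\end{thm}

The models used for Theorem~\ref{Thm:Lower} have step-dependent transitions, as allowed in \cite{CZ22,QW23}. For step-independent transitions, Theorem~\ref{Thm:Upper} still applies, and so does Theorem~\ref{Thm:Lower} when $H=2$, since there is then only one transition. The factor $S\sqrt{An}/\alpha$ therefore cannot be improved in that subclass either, but we do not determine the power of $H$ there.

\section{Proofs}

\begin{proof}[Proof of Theorem~\ref{Thm:Private}]
For every trajectory the density \eqref{Eq:Density} lies between $(1-\kappa)f$ and $(1+\kappa)f$. As $(1+\kappa)/(1-\kappa)=e^\alpha$, this gives \eqref{Eq:LDP}. For $u\neq0$ we have $\int z\,\mathrm{sign}\langle z,u\rangle f(z)\,dz=\gamma u/\|u\|$, so the conditional mean of $Z_i$ given $U_i$ is $U_i$.

The even part of \eqref{Eq:Density} is $f$, so $|G_{ik}|$ is distributed as $|N(0,1)|$ whatever the value of $U_i$. Let $Z_{ik}'$ be a conditionally independent copy of $Z_{ik}$. By Jensen's inequality, symmetry and the convexity of $\cosh$,
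\[
 \E_ie^{\lambda(Z_{ik}-\E_iZ_{ik})}\le\E_i\cosh\{\lambda(Z_{ik}-Z_{ik}')\}\le\E_i\cosh(2\lambda Z_{ik})=\exp\Bigl(\frac{2\lambda^2R^2}{\kappa^2\gamma^2}\Bigr).
\]
Since $2/\gamma^2\le3.15$ and $\kappa\ge0.46\alpha$, we obtain \eqref{Eq:Subgaussian}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Upper}]
Put $\ell:=\log(nHSA)$, and let $C$ denote a universal constant that may change from line to line. Then $m\le C\ell$, $R^2\le C\ell^3$ and $1\le\sigma\le C\ell^2/\alpha$. Write $\Pb_i$ for probability given $Z_0,\ldots,Z_{i-1}$. For $x=(h,s,a)$ and a set $J$ of individuals, define
\[
 d_i(x):=\Pb_i(x_h=x,\ T_i\ge h),\qquad N_x(J):=\sum_{i\in J}d_i(x),\qquad n_x(J):=\#\{i\in J:\pi_i(h,s)=a\},
\]
and let $n_x:=n_x(\{0,\ldots,n-1\})$. Note that $d_i(x)=0$ unless $\pi_i(h,s)=a$. Since $\sum_an_{(h,s,a)}=n$, we have
\begin{equation}\label{Eq:Sum}
 \sum_x\sqrt{n_x}\le HS\sqrt{An}.
\end{equation}

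\emph{Step 1: the brackets are correct.} Whether $T_i\ge h$ is decided by the trajectory up to $s_h$. Hence, if $\pi_i(h,s)=a$, the entry of $Z_i$ belonging to an open question of $x$ and to $p_j$ has conditional mean
\begin{equation}\label{Eq:Mean}
 d_i(x)\,\frac{y-p_j}{\sqrt{tH}} .
\end{equation}
Let $\Omega$ be the event that, for every entry $k$, with step and state $(h,s)$ say, every action $a$ and every set of the form $B=\{i_1\le i\le i_2:\pi_i(h,s)=a\}$,
\[
 \Bigl|\sum_{i\in B}(Z_{ik}-\E_iZ_{ik})\Bigr|\le\sigma|B|^{1/2}.
\]
Fix $k$, $a$, $i_1$ and $c\ge1$. The sum over the first $c$ individuals from $i_1$ onwards with $\pi_i(h,s)=a$ is a martingale with at most $c$ increments, chosen predictably. By \eqref{Eq:Subgaussian} and Chernoff's bound, it exceeds $\sigma\sqrt c$ in absolute value with probability at most $2\exp\{-\sigma^2\alpha^2/(60R^2)\}$. There are at most $2MHSAn^2$ choices, so $\Pb(\Omega^c)\le1/n$, and $\Omega^c$ contributes at most $H$ to the regret. From now on we fix a sequence of releases in $\Omega$. All the quantities $V_i$, $\pi_i$ and $d_i$ are then fixed.

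Between two changes of a bracket, $y$, $p_1$ and $p_2$ are constant. By \eqref{Eq:Mean}, the inequality $\Sigma_1>\sigma\sqrt c$ therefore implies that $y>p_1$, and $\Sigma_2<-\sigma\sqrt c$ implies that $y<p_2$. So every bracket always contains its answer. By \eqref{Eq:Telescope},
\begin{equation}\label{Eq:Bellman}
 r(x)+P_xV_i=H-h+1-\{1-r(x)\}-\sum_{I\in\mathcal I(i)}P_xD_I ,
\end{equation}
so the second term in \eqref{Eq:W} is at least $r(x)+P_xV_i$. As $V_{i-1}\ge V_i$, induction on $i$ gives
\begin{equation}\label{Eq:Super}
 V_i(h,s)\ge W_i(x)\ge r(x)+P_xV_i\qquad\text{for all } i \text{ and all } x=(h,s,a).
\end{equation}
By backward induction on $h$, it follows that $0\le V^\pi\le V_i\le H$ for every Markov policy $\pi$.

Let $v_i$ be the mean of $V_i(1,\cdot)$ under the initial law. Then $v_i\ge v^*$, and it suffices to bound
\[
 \Delta:=\sum_{i=0}^{n-1}(v_i-v^{\pi_i}).
\]
Put $\rho_i(x):=W_i(x)-r(x)-P_xV_i\ge0$. By telescoping, $v_i-v^{\pi_i}$ is the mean of $\sum_h\rho_i(x_h)$ along a trajectory of $\pi_i$. Given the trajectory up to $s_{T_i+1}$, the terms with $h>T_i$ have total mean $(V_i-V^{\pi_i})(T_i+1,s_{T_i+1})\le H$. Thus
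\begin{equation}\label{Eq:Split}
 \Delta\le\sum_i\sum_xd_i(x)\rho_i(x)+H\sum_i\Pb_i(T_i<H).
\end{equation}

\emph{Step 2: the cost of one question.} Fix $x$ and a question with cap $t$, open on the set $J$. Let $e_i:=y-y^-+w$, evaluated when individual $i$ acts. Then
\begin{equation}\label{Eq:e}
 \max\{y-y^-,|y-p_1|,|y-p_2|\}\le e_i\le y+\delta\le2t .
\end{equation}
We claim that
\begin{equation}\label{Eq:Cost}
 \sum_{i\in J}d_i(x)e_i\le C\sigma\{\ell\,tH\,n_x(J)\}^{1/2}.
\end{equation}
Call a maximal period during which the bracket is constant a stage. Suppose that a stage contains $c\ge1$ individuals with $\pi_i(h,s)=a$, let $N$ be the sum of $d_i(x)$ over the first $c-1$ of them, and let $e$ be the common value of $e_i$. Neither condition in \eqref{Eq:Update} held after these $c-1$ releases, so \eqref{Eq:Mean} and the definition of $\Omega$ give
\[
 N(y-p_1)\le2\sigma\sqrt{tHc}\qquad\text{and}\qquad N(p_2-y)\le2\sigma\sqrt{tHc}.
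\]
Since $e=5(y-p_1)+4(p_2-y)$, we find that $Ne\le18\sigma\sqrt{tHc}$. The last individual adds at most $2t\le2\sqrt{tH}$, so the stage contributes at most $20\sigma\sqrt{tHc}$ to \eqref{Eq:Cost}.

While $y^+-y^->y^-+\delta$, a change of $y^-$ multiplies $y^-+\delta$ by $4/3$, and a change of $y^+$ makes this inequality fail. Once it fails it does so for ever, and each further change multiplies $y^+-y^-$ by $2/3$. As $t/\delta\le n$, we have $y^+-y^-\le\delta$ after at most $C\ell$ stages. These stages satisfy \eqref{Eq:Cost} by Cauchy--Schwarz. Afterwards $e_i\le2\delta$, and the remaining contribution is at most $2\delta n_x(J)\le2\{\delta Hn_x(J)\}^{1/2}$. Since $\delta\le t$, this proves \eqref{Eq:Cost}.

\emph{Step 3: a bound on Jensen gaps.} Let $\varphi$ be convex, nondecreasing and $L$-Lipschitz on $[0,\infty)$, with $\varphi(0)=0$. For a dyadic interval $J$ with least element $b$, put
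\[
 \Gamma_x(\varphi,J):=P_x\varphi(D_J)-\varphi(P_xD_J)\ge0 .
\]
We claim that, for a trajectory of any Markov policy $\pi$ started from $(h_0,s)$,
\begin{equation}\label{Eq:Jensen}
 \E^\pi\sum_{h\ge h_0}\Gamma_{x_h}(\varphi,J)\le L\,(V_b-V^\pi)(h_0,s).
\end{equation}
Here $\E^\pi$ averages over the trajectory only. Since $D_J(H+1,\cdot)=0$, shifting the index shows that the left-hand side equals
\[
 \E^\pi\sum_{h\ge h_0}\bigl\{\varphi(D_J(h,s_h))-\varphi(P_{x_h}D_J)\bigr\}-\varphi(D_J(h_0,s)).
\]
By \eqref{Eq:Super} applied to $V_{b+|J|}$,
\[
 D_J(h,s_h)-P_{x_h}D_J\le V_b(h,s_h)-r(x_h)-P_{x_h}V_b .
\]
The right-hand side is nonnegative, again by \eqref{Eq:Super}, and its sum over $h\ge h_0$ has mean $(V_b-V^\pi)(h_0,s)$. As $\varphi$ is nonnegative, nondecreasing and $L$-Lipschitz, \eqref{Eq:Jensen} follows.

\emph{Step 4: few individuals stop early.} Fix $i$. Each slot in use supplies one question at each step of the trajectory. By \eqref{Eq:e}, the two entries written for a question have squares summing to at most $4\{(Y-y)^2+e_i^2\}/(tH)$. So if $T_i<H$, then at least one of
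\begin{equation}\label{Eq:Two}
 \sum_{\text{slots}}\sum_{h\le H}\frac{(Y-y)^2}{tH}>\frac\Lambda8,\qquad\sum_{\text{slots}}\sum_{h\le T_i}\frac{e_i^2}{tH}>\frac\Lambda8
\end{equation}
holds, where $Y$, $y$ and $e_i$ refer to the question of $x_h$ in the given slot.

Consider the slot of $(I,t)$, and take $\varphi(z):=\int_0^z\min(u,t)\,du$. Its derivative is nondecreasing and $1$-Lipschitz, so
\[
 \varphi(z)-\varphi(z')-\varphi'(z')(z-z')\ge\tfrac12\{\varphi'(z)-\varphi'(z')\}^2 .
\]
Taking $z'=P_xD_I$ and averaging over $z=D_I(h+1,s_{h+1})$, we see that the label $Y=\varphi'(z)$ has variance at most $2\Gamma_x(\varphi,I)$ given $x_h=x$. We apply \eqref{Eq:Jensen} with $L=t$. It shows that, from any step and state, the remaining part of $\sum_h(Y-y)^2/(tH)$ has mean at most $2$, and hence exceeds $4$ with probability at most $1/2$. Each term is at most $1$. Restarting whenever the sum has grown by more than $4$, we find that the whole sum exceeds $5k$ with probability at most $2^{-k}$, for every integer $k\ge1$. For question $0$ the sum is at most $1$. With $k=\lceil\log_2(Mn)\rceil$, a union bound shows that the first event in \eqref{Eq:Two} has probability at most $1/n$. Markov's inequality for the second event now gives
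\begin{equation}\label{Eq:Markov}
 H\sum_i\Pb_i(T_i<H)\le H+\frac8\Lambda\sum_x\sum_{\text{slots}}\sum_i\frac{d_i(x)e_i^2}{t}.
\end{equation}

For question $(I,t)$, \eqref{Eq:e} gives $e_i\le\min\{P_xD_I+\delta,2t\}\le\{2t(P_xD_I+\delta)\}^{1/2}$. By \eqref{Eq:Cost}, therefore,
\[
 \sum_{i\in I^+}\frac{d_i(x)e_i^2}t\le C\sigma\bigl\{\ell H(P_xD_I+\delta)\,n_x(I^+)\bigr\}^{1/2}.
\]
Over the left intervals of a given length we have $\sum_I(P_xD_I+\delta)\le2H$ and $\sum_In_x(I^+)\le n_x$. By Cauchy--Schwarz, each slot thus contributes at most $C\sigma H(\ell n_x)^{1/2}$ for each $x$. The same holds for question $0$, where $e_i\le2$. Since $\Lambda\ge M$, \eqref{Eq:Markov} yields
\begin{equation}\label{Eq:Stop}
 H\sum_i\Pb_i(T_i<H)\le H+C\sigma\ell^{1/2}H\sum_x\sqrt{n_x}.
\end{equation}

\emph{Step 5: the choice of caps.} Because of the maximum in \eqref{Eq:W}, we may pick a cap $t_x(I)\in\mathcal T$ for each $x$ and each left interval $I$ with hindsight. By \eqref{Eq:W} and \eqref{Eq:Bellman},
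\[
 \rho_i(x)\le\{1-r(x)-y_0^-(x)\}+\sum_{I\in\mathcal I(i)}\bigl\{P_xD_I-y^-_{I,t_x(I)}(x)\bigr\}.
\]
Now $P_xD_I$ is the answer to question $(I,t)$ plus $P_x(D_I-t)_+$. So \eqref{Eq:e} and \eqref{Eq:Cost} give
\begin{equation}\label{Eq:Caps}
 \sum_id_i(x)\rho_i(x)\le C\sigma\sqrt{\ell H}\Bigl\{\sqrt{n_x}+\sum_I\sqrt{t_x(I)n_x(I^+)}\Bigr\}+\sum_IN_x(I^+)\,P_x\bigl(D_I-t_x(I)\bigr)_+ ,
\end{equation}
the sums being over all left intervals. Small caps reduce the first term, which comes from the noise, and increase the second, which comes from truncation.

Put $K:=4m^3$, and fix $x$ and $u\in\mathcal T$ with $u<H$. Call a dyadic interval $J$ \emph{light} if $0\notin J$ and $P_xD_J\le u/2$. Dyadic subintervals of a light interval are light. At most $2H/u+1$ intervals of each length are not light, and every maximal light interval is one half of such an interval. Hence there are at most $C\ell H/u$ intervals that are not light, and at most $C\ell H/u$ maximal light intervals.

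Call a left interval $I$ \emph{$u$-regular} if $I\cup I^+$ lies in a maximal light interval $J$ and $N_x(I^+)\le N_x(J)/K$. Within a given $J$, the latter condition fails for at most $K$ intervals of each length. So at most $CK\ell^2H/u$ left intervals are not $u$-regular.

Let $t_x(I):=\delta$ if $I$ is $u$-regular for every $u\in\mathcal T$ with $u<H$. Otherwise let $t_x(I)$ be twice the largest such $u$ for which it is not. There are fewer than $n$ left intervals and $m$ values of $u$, so
\[
 \sum_It_x(I)\le n\delta+\sum_u2u\cdot\frac{CK\ell^2H}u\le C\ell^6H .
\]
Also $\sum_In_x(I^+)\le mn_x$. By Cauchy--Schwarz, the first term in \eqref{Eq:Caps} is at most
\begin{equation}\label{Eq:Noise}
 C\sigma\ell^4H\sqrt{n_x}.
\end{equation}

For the second term we use that, for $z\in[0,H]$ and $t\in\mathcal T$,
\[
 (z-t)_+\le\sum_{u\in\mathcal T:\,t\le u<H}u\one_{\{z>u\}} .
\]
By construction, $I$ is $u$-regular whenever $t_x(I)\le u<H$. The second term is therefore at most $\sum_uF_x(u)$, where
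\[
 F_x(u):=\sum_{I\ u\text{-regular}}N_x(I^+)\,P_x\bigl(u\one_{\{D_I>u\}}\bigr).
\]
Let $\varphi_u(z):=(z-u/2)_+$, and let $J$ be a maximal light interval. Over the intervals $I\subseteq J$ of a given length we have $\sum_ID_I\le D_J$, and so
\[
 \sum_Iu\one_{\{D_I>u\}}\le D_J\one_{\{D_J>u\}}\le2\varphi_u(D_J).
\]
Moreover $\varphi_u(P_xD_J)=0$, because $J$ is light, so that $P_x\varphi_u(D_J)=\Gamma_x(\varphi_u,J)$. There are at most $m$ lengths, and Jensen gaps are nonnegative. Hence
\[
 F_x(u)\le\frac{2m}K\sum_{J\not\ni0}N_x(J)\,\Gamma_x(\varphi_u,J),
\]
where the sum now runs over all dyadic intervals not containing $0$, a family that does not depend on $x$. Since $d_i(x)$ is at most the probability that $\pi_i$ visits $x$, \eqref{Eq:Jensen} with $L=1$ and $h_0=1$ gives
\[
 \sum_xF_x(u)\le\frac{2m}K\sum_{J\not\ni0}\,\sum_{i\in J}(v_{\min J}-v^{\pi_i}).
\]
If $0\notin J$ and $i\in J$, then $0\le i-|J|\le\min J$, and so $v_{\min J}\le v_{i-|J|}$. The intervals of a given length therefore contribute at most
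\[
 \sum_i(v_i-v^*)+\sum_i(v^*-v^{\pi_i})=\Delta
\]
to the double sum. There are $m$ lengths and $m$ values of $u$, so
\begin{equation}\label{Eq:Trunc}
 \sum_x\sum_uF_x(u)\le\frac{2m^3}K\Delta=\frac\Delta2 .
\end{equation}

Combining \eqref{Eq:Split} with \eqref{Eq:Stop}--\eqref{Eq:Trunc}, we have on $\Omega$ that
\[
 \Delta\le\frac\Delta2+H+C\sigma\ell^4H\sum_x\sqrt{n_x}.
\]
By \eqref{Eq:Sum} and the bound $\sigma\le C\ell^2/\alpha$, this gives $\Delta\le C\ell^6H^2S\sqrt{An}/\alpha$, which proves the theorem.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm:Lower}]
Take $S':=S-1$ live states, with reward $1$, and one absorbing state, with reward $0$. The initial state is uniform among the live states. Set
\[
 \eta:=\min\Bigl\{1,\frac{HS'}{10\alpha}\sqrt{\frac An}\Bigr\}.
\]
Let $\theta$ assign an action $\theta(h,s)$ to each step $h$ and live state $s$. In the model $P_\theta$, action $a$ at $(h,s)$ leads to the absorbing state with probability
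\[
 \frac{1-\eta\one_{\{a=\theta(h,s)\}}}{2H},
\]
and otherwise to a uniformly chosen live state. Since $\{1-1/(2H)\}^H\ge1/2$, every policy visits each pair $(h,s)$ with $s$ live with probability between $1/(2S')$ and $1/S'$.

The optimal value $V^*(h,s)$ is the same for all live states $s$, and $V^*(h+1,s)\ge(H-h)/2$. For $h\le H/2$, a triple $x=(h,s,a)$ with $s$ live and $a\ne\theta(h,s)$ thus satisfies
\[
 V^*(h,s)-r(x)-P_xV^*=\frac\eta{2H}V^*(h+1,s)\ge\frac\eta8 .
\]
For any policy $\pi$, the loss $v^*-v^\pi$ is the expected sum of these nonnegative gaps along its trajectory. Write $q_i(h,s,a)$ for the probability that $\pi_i$ visits $(h,s,a)$, and put
\[
 B_a(h,s):=\sum_{i}\sum_{a'\ne a}q_i(h,s,a')\in[0,n/S'].
\]
Then
\begin{equation}\label{Eq:Assouad}
 \mathcal E_{P_\theta}\ge\frac\eta8\sum_{h\le H/2}\ \sum_{s\text{ live}}\E_\theta B_{\theta(h,s)}(h,s).
\end{equation}

We average over uniformly distributed $\theta$, one cell at a time. Fix $(h,s)$ and all the other coordinates of $\theta$, and drop $(h,s)$ from the notation. Let $\mathbb M_a$ be the joint law of the releases and the learner's randomness when $\theta(h,s)=a$. Let $\mathbb M_0$ be the corresponding law when every action at $(h,s)$ is absorbed with probability $1/(2H)$. The probabilities $q_i(\cdot)$ depend only on $\pi_i$ and on the transitions before step $h$, so they are the same functions of the observations under all of these laws.

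Given the past, the laws of $X_i$ in the models $0$ and $a$ are at total variation distance at most $q_i(a)\eta/(2H)$. Theorem~1 of \cite{DJW18} implies that, if two laws at total variation distance $\tau$ are passed through a kernel satisfying \eqref{Eq:LDP}, then the Kullback--Leibler divergence between the outputs is at most $4(e^\alpha-1)^2\tau^2$. For $\alpha\le1$ this is at most $12\alpha^2\tau^2$. By the chain rule, and since $\sum_aq_i(a)\le1/S'$,
\[
 \frac1A\sum_a\mathrm{KL}(\mathbb M_0,\mathbb M_a)\le\frac{3\alpha^2\eta^2}{H^2A}\sum_i\E_{\mathbb M_0}\sum_aq_i(a)^2\le\frac{3\alpha^2\eta^2n}{H^2S'^2A}\le\frac1{32}.
\]
The inequalities of Pinsker and Jensen give $A^{-1}\sum_a\mathrm{TV}(\mathbb M_0,\mathbb M_a)\le1/8$. On the other hand, we always have
\[
 \frac1A\sum_aB_a=\Bigl(1-\frac1A\Bigr)\sum_i\sum_aq_i(a)\ge\frac n{4S'} .
\]
It follows that
\[
 \frac1A\sum_a\E_{\mathbb M_a}B_a\ge\frac1A\sum_a\Bigl\{\E_{\mathbb M_0}B_a-\frac n{S'}\mathrm{TV}(\mathbb M_0,\mathbb M_a)\Bigr\}\ge\frac n{8S'} .
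\]
There are $\lfloor H/2\rfloor S'\ge HS'/3$ cells in \eqref{Eq:Assouad}, so the average of $\mathcal E_{P_\theta}$ over $\theta$ is at least $\eta Hn/192$. Since $S'\ge S/2$, this is at least the stated bound.
\end{proof}

\end{document}
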